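\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\df}{\mathrm{df}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{The Multiple Random Feature Model at Every Polynomial Scale:\\ Ridgeless Risk and the Maximal Number of Peaks}
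\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng, Yao and Cao computed the excess risk of ridge regression with $K$ types of random features, for a linear target, a fixed positive ridge, and sample size and widths proportional to the dimension. We compute this risk at every polynomial scaling, for every ridge parameter including zero, for every deterministic target satisfying a Lindeberg condition, and for arbitrarily scaled, square integrable, non-polynomial activations. Already for $K=1$, this answers the questions of Hu, Lu and Misiakiewicz on deterministic targets and on the ridgeless limit. The formula is expressed through the effective conductance of an electrical network. We use it to find the maximal number of unboundedly tall peaks of the risk curve in the proportional regime. This number is $K$ when the sample size is below the dimension, and $K+\lfloor K^2/4\rfloor$ when it is above. In particular, two types of features can produce quadruple descent.
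\end{abstract}

\section{Introduction}

The test error of a model can rise and fall several times as parameters are added. Random feature regression is one of the few nonlinear models in which such curves can be calculated. Mei and Montanari \cite{MM} derived the double descent curve observed in \cite{BHMM}, with the sample size $n$ and the width $N$ proportional to the dimension $d$. Meng, Yao and Cao \cite{MYC} extended the calculation to the \emph{multiple random feature model} (MRFM), which concatenates features built from $K$ activation functions. Their theorem concerns a linear target and a fixed positive ridge. They deduced triple descent for $K=2$, and proposed $(K+1)$-fold descent in general, with numerical support for $K=3,4$.

More is known for a single activation. Hu, Lu and Misiakiewicz \cite{HLM} obtained the risk at all polynomial scalings of $n$ and $N$, for a positive ridge and a target with randomized high-frequency coefficients. They conjectured that the randomization is unnecessary, and left open whether the ridgeless and high-dimensional limits commute. Defilippis, Loureiro and Misiakiewicz \cite{DLM} proved non-asymptotic multiplicative estimates for deterministic targets. These need a positive ridge and a concentration hypothesis on the eigenfunctions, and the spherical model is left open there.

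This paper removes these restrictions on the scaling, the target and the ridge, for every $K$. It then answers the following question.
\begin{center}
\emph{How many arbitrarily tall peaks can $K$ types of random features create?}
\end{center}
The contributions are as follows.
\begin{enumerate}
\item Theorem~\ref{thm:main} gives one formula for the excess risk, assuming only that $\min(n,N)$ is polynomial in $d$. The group sizes, the activation scales and the ridge $\lambda\ge0$ may vary with $d$ at unrelated rates. With noisy labels, the risk follows the formula when the formula stays bounded, and diverges when it diverges. This contains the main theorem of \cite{MYC}. It also settles the two questions of \cite{HLM} under a Lindeberg condition on the target, which cannot be dropped.
\item Theorem~\ref{thm:peaks} shows that the answer to the question above is $K$ if $\lim n/d<1$, and $K+\lfloor K^2/4\rfloor$ if $\lim n/d>1$. So the $K$ peaks predicted in \cite{MYC} occur for every $K$, but the largest possible number is quadratic in $K$.
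\end{enumerate}

The proof uses no linear pencil. We add a multiple of the population risk to the training objective, and average first over the weights and then over the samples. We remove the added term and the ridge by two spectral bounds, obtained by holding out a fraction of the samples and of the neurons respectively.

Section~\ref{sec:model} defines the model, Section~\ref{sec:risk} states the risk formula, and Section~\ref{sec:descent} counts the peaks. Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\subsection{Additional related works}

Polynomial scalings were studied in \cite{GMMM,MMM}, and we take from \cite{GMMM} the replacement of the high-degree part of a Gram matrix by a diagonal matrix. The very wide regime $N\gg n$ is treated in \cite{MMM,WZ}. General data in the proportional regime are treated in \cite{LP}, and Gaussian equivalence at quadratic scaling in \cite{WHLFM}.

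Our fixed point equations are of the variance profile type \cite{HLN}. The leave-one-out computations follow \cite{SB}. The sample-by-sample interpolation is a variant of the martingale argument of Cheng and Montanari \cite{CM}, and the spectral bounds use the small-ball method of Koltchinskii and Mendelson \cite{KM}.

Several peaks can also be produced through the data distribution \cite{CMBK,MD}, and the peak at $n=d$ is studied in \cite{DSB}. Closest to our use of cuts is the work of Huang, Ye, Laha and Austern \cite{HYLA}, who locate the peaks of Gaussian linear regression through matchings in the graph of a variance profile.

\subsection{Notations}

Let $\mathbb S$ be the sphere of radius $\sqrt d$ in $\R^d$ with its uniform probability measure, and $L^2=L^2(\mathbb S)$. The symbol $\|\cdot\|$ is the Euclidean, $L^2$ or operator norm, and $\preceq$ is the positive semidefinite order. Let $P_k$ be the projection onto the spherical harmonics of degree $k$, and $B_k$ its rank. We write $P_{>L}=\sum_{k>L}P_k$ and $P_{\le L}=I-P_{>L}$. The kernel of $P_k$ is $B_kQ_k(\la x,x'\ra/d)$, where $Q_k$ is the Gegenbauer polynomial with $Q_k(1)=1$. The variable $\xi$ is standard normal.

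\section{The multiple random feature model}\label{sec:model}

\begin{definition}[Data generation model]
The inputs $x_1,\dots,x_n$ are independent and uniform on $\mathbb S$, and $y_i=f_d(x_i)+\varepsilon_i$ for a deterministic $f_d\in L^2$. The $\varepsilon_i$ are i.i.d.\ and independent of the inputs, with a fixed law of mean zero and variance $\tau^2<\infty$.
\end{definition}

Fix $K$. There are $N=N_1+\dots+N_K$ neurons, of which $N_j$ form group $j$. Their weights $\Theta=(\theta_1,\dots,\theta_N)$ are independent, uniform on $\mathbb S$, and independent of the data. A neuron $b$ in group $j$ computes
\[
\phi_b(x)=\omega_j\,\sigma_j\big(\la\theta_b,x\ra/\sqrt d\big).
\]
The activation $\sigma_j$ is fixed, while the scale $\omega_j>0$ may depend on $d$. Put $\Phi a=\sum_ba_b\phi_b$, and let $Z\in\R^{n\times N}$ have rows $z_i=(\phi_b(x_i))_{b\le N}$. For $\lambda=\lambda_d>0$, the estimator and its excess risk are
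\[
\hat a_\lambda=\arg\min_a\big\{\|y-Za\|^2+\lambda\|a\|^2\big\},\qquad R_d=\|f_d-\Phi\hat a_\lambda\|^2 .
\]
For $\lambda=0$ we use the minimum norm least squares solution $\hat a_0=\lim_{\lambda\downarrow0}\hat a_\lambda$. In \cite{MYC} all $\omega_j=1$, and the ridge parameter there is our $\lambda/d$.

\section{Excess risks of multiple random feature models}\label{sec:risk}

\begin{definition}
Let $Y_{k,\theta}=\sqrt{B_k}\,Q_k(\la\theta,\cdot\ra/d)$, a unit vector of $L^2$. The spherical coefficients $\mu_{jk}$, which depend on $d$, are defined by $\sigma_j(\la\theta,\cdot\ra/\sqrt d)=\sum_{k\ge0}\mu_{jk}Y_{k,\theta}$.
\end{definition}

\begin{assumption}\label{as:size}
As $d\to\infty$ we have $n,N_1,\dots,N_K\to\infty$, and $\min(n,N)\le d^{\ell+1-\delta}$ for a fixed integer $\ell\ge0$ and a fixed $\delta\in(0,1)$.
\end{assumption}

\begin{assumption}\label{as:act}
Each $\E\sigma_j(\xi)^2$ is finite. Call group $j$ \emph{regular} if $\sigma_j$ is not almost everywhere equal to a polynomial of degree at most $\ell$. Every group that is not regular satisfies $(n+N_j)\omega_j^2=O(\lambda)$.
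\end{assumption}

For non-polynomial activations, such as the ReLU, the sigmoid or a step function, this places no restriction on $\omega_j$ or $\lambda$.

\begin{assumption}\label{as:target}
We have $\|f_d\|=O(1)$, and $\E[f_d(x)^2\mathbf 1\{f_d(x)^2>\eta n\}]\to0$ for every $\eta>0$.
\end{assumption}

This Lindeberg condition holds whenever the $f_d^2$ are uniformly integrable, for example for polynomials of bounded degree and norm.

For $\kappa>0$, consider the following system for positive unknowns $\nu_1,\dots,\nu_K$:
\begin{equation}\label{eq:system}
\nu_j(\kappa+e_j)=N_j,\qquad e_j=\omega_j^2\sum_k\mu_{jk}^2g_k,\qquad g_k=\Big(1+\frac1{B_k}\sum_j\omega_j^2\mu_{jk}^2\nu_j\Big)^{-1}.
\end{equation}
Put $\df(\kappa)=\sum_j\nu_je_j=\sum_kB_k(1-g_k)$. For $\lambda>0$ define $\kappa_*$ by
\begin{equation}\label{eq:kappa}
\lambda/\kappa_*+\df(\kappa_*)=n .
\end{equation}
Both equations have unique solutions by Lemma~\ref{lem:det}.

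\begin{definition}[Auxiliary network]\label{def:network}
Let $s_j=\kappa\nu_j$ and $w_{jk}=\omega_j^2\mu_{jk}^2\nu_jg_k$, and set
\begin{equation}\label{eq:energy}
\cC=\min_{p,q}\Big\{\sum_js_j(1-p_j)^2+\sum_{j,k}w_{jk}(p_j-q_k)^2+\sum_kB_kg_kq_k^2\Big\}.
\end{equation}
Since $s_j+\sum_kw_{jk}=N_j$ and $B_kg_k+\sum_jw_{jk}=B_k$, the minimizer solves
\begin{equation}\label{eq:kirchhoff}
N_jp_j=s_j+\sum_kw_{jk}q_k,\qquad B_kq_k=\sum_jw_{jk}p_j .
\end{equation}
Eliminating $q$ leaves $K$ linear equations. At $\kappa=\kappa_*$ define
\[
\Delta_d=\frac{\lambda/\kappa_*+\cC}{n},\qquad \cB_d=\sum_kg_k(1-q_k)\|P_kf_d\|^2 .
\]
For $\lambda=0$, let $(\Delta_d,\cB_d)$ be any limit point of this bounded pair as $\lambda\downarrow0$ with $d$ fixed.
\end{definition}

Thus $\cC$ is the effective conductance of a network in which a source is joined to the groups, the groups to the degrees, and the degrees to the ground.

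\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:size}--\ref{as:target} hold, with any sequence $\lambda_d\ge0$, and let
\begin{equation}\label{eq:risk}
\cR_d=\frac{\tau^2+\cB_d}{\Delta_d}-\tau^2 .
\end{equation}
\begin{enumerate}
\item If $\liminf\Delta_d>0$, then $R_d-\cR_d\to0$ in probability.
\item If $\Delta_d\to0$ and $\tau>0$, then $R_d\to\infty$ in probability.
\item Suppose that $\omega_j=1$, that $n,N_j,\lambda$ are all of order $d$, that each $\sigma_j(\xi)$ has all moments, and that $\E y_1^4=O(1)$. Then $\E|R_d-\cR_d|\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Part 3, with $\ell=1$, covers the setting of \cite{MYC} with the same mode of convergence. For fixed regular activations, the only obstruction in part 1 is the interpolation threshold.

\begin{corollary}\label{cor:ridgeless}
Under Assumptions~\ref{as:size}--\ref{as:target}, suppose that all groups are regular, that $\omega_j=1$, and that $N/n$ stays away from $1$. Then $R_d-\cR_d\to0$ in probability for every sequence $\lambda_d\ge0$. Moreover, $|\cR_d(\lambda)-\cR_d(0)|\le C\lambda/N$ for large $d$, with $C$ independent of $d$ and $\lambda$. In particular, the limits $\lambda/N\to0$ and $d\to\infty$ commute.
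\end{corollary}

\begin{remark}
A bound on $\|f_d\|$ cannot replace Assumption~\ref{as:target}. Take regular groups, $N=n/2$ and $\lambda=\tau=0$. As $\lambda\downarrow0$ we have $\kappa_*\to0$ and $s_j\to0$, so $\Delta_d=1/2$. Let $f_d=\mathbf 1_A/\sqrt{\PP(A)}$ with $n\PP(A)\to0$. With probability tending to one all labels vanish, and then $R_d=1$. But hypercontractivity gives $\|P_{\le\ell}f_d\|\to0$, so $\cR_d\to2$.
\end{remark}

\section{The phenomenon of multiple descent in MRFMs}\label{sec:descent}

We now work in the regime of \cite{MYC}. Let $\omega_j=1$, $\tau>0$ and
\[
n/d\to\psi>0,\qquad \lambda/d\to\bar\lambda>0,\qquad N_j/d\to\psi_j=c\psi r_j .
\]
The proportions $r_j>0$ are fixed and sum to one, and $c=\lim N/n>0$ is the model complexity. Write $r_J=\sum_{j\in J}r_j$, with $r_{\ge i}$ and $r_{>i}$ for tail sums. Suppose that $\|P_1f_d\|\to F_1$ and $\|P_{>1}f_d\|\to F_\star$, and that either $P_0f_d=0$ or some $\E\sigma_j(\xi)\ne0$. The linear and nonlinear strengths of group $j$ are
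\[
\alpha_j=(\E\,\xi\sigma_j(\xi))^2,\qquad \beta_j=\Var\sigma_j(\xi)-\alpha_j .
\]
Every nonnegative pair $(\alpha_j,\beta_j)$ is realized by a polynomial of degree at most two.

\begin{proposition}\label{prop:limit}
There is a unique pair $\kappa,g>0$ such that
\begin{equation}\label{eq:limit}
(s_j,l_j,h_j)=\frac{\psi_j\,(\kappa,\ \alpha_jg,\ \beta_j)}{\kappa+\alpha_jg+\beta_j},\qquad g+\sum_jl_j=1,\qquad \frac{\bar\lambda}\kappa+\sum_j(l_j+h_j)=\psi .
\end{equation}
Let $(p,q)\in\R^K\times\R$ attain
\[
\cC=\min\Big\{gq^2+\sum_j\big[s_j(1-p_j)^2+l_j(p_j-q)^2+h_jp_j^2\big]\Big\},
\]
and put $\Delta(c)=(\bar\lambda/\kappa+\cC)/\psi$. Then $R_d$ converges in probability to
\[
\cR(c)=\frac{\tau^2+F_\star^2+F_1^2g(1-q)}{\Delta(c)}-\tau^2 .
\]
Whatever the activations and $\bar\lambda$,
\begin{equation}\label{eq:location}
\Delta(c)\ge\frac1{(K+2)^2}\min_{J\subseteq\{1,\dots,K\}}\min\big\{|1-cr_J|,\ |1-1/\psi-cr_J|\big\}.
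\end{equation}
\end{proposition}

The intuition is that the capacity $\psi_j$ of group $j$ splits into an unused part $s_j$, a part $l_j$ spent on linear functions, and a part $h_j$ spent on nonlinear ones. A peak forms when the features that are cheap to use span almost exactly $n$ dimensions. By \eqref{eq:location}, this can happen in two ways:
\[
\sum_{j\in J}N_j\approx n\qquad\text{or}\qquad d+\sum_{j\in J}N_j\approx n .
\]
The first is the mechanism of \cite{MYC}. In the second, the groups outside $J$ supply the $d$ linear functions. A group can switch between the linear and nonlinear roles many times as $c$ grows, and this leads to a quadratic count.

\begin{definition}
Fix $\psi$ and $r$, and consider a sequence of choices of $(\sigma_1,\dots,\sigma_K,\bar\lambda)$ with risk curves $\cR^{(m)}$. A point $c>0$ is a \emph{pole} of the sequence if $\cR^{(m)}(c_m)\to\infty$ for some $c_m\to c$.
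\end{definition}

If $\psi\ne1$, then by \eqref{eq:location} the curves are uniformly bounded away from a finite set of values of $c$. For large $m$, each pole therefore gives a separate, arbitrarily tall peak of $\cR^{(m)}$.

\begin{theorem}\label{thm:peaks}
Let $K\ge1$.
\begin{enumerate}
\item Take any $\psi$, any $r$ and any activations with all $\beta_j>0$. Multiply $\sigma_j$ by $m^{j/2}$ and keep $\bar\lambda$ fixed. Then the $K$ points $1/r_{\ge i}$, $1\le i\le K$, are poles.
\item Every sequence has at most $K$ poles if $\psi<1$, and at most $K+\lfloor K^2/4\rfloor$ poles if $\psi>1$.
\item Let $\psi>1$, and suppose that $r_{>i}<\min\{\psi-1,(\psi-1)^{-1}\}\,r_i$ for all $i$. Fix $\bar\lambda$ and take
\[
\beta_j=m^j,\qquad\alpha_j=m^{j+\delta_j},\qquad\delta_j=\frac14-\frac{(-1)^j}{8j}.
\]
This sequence has exactly $K+\lfloor K^2/4\rfloor$ poles. If also $\tau^2+F_\star^2<(\psi-1)F_1^2$, then for large $m$ the curve descends before the first of these peaks, and so has at least $\lfloor(K+2)^2/4\rfloor$ descents.
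\end{enumerate}
\end{theorem}

The proofs are in Appendix~\ref{app:peaks}. For example, $K=2$, $\psi=2$ and $r=(2/3,1/3)$ give poles at $c=1$, $3/2$ and $3$, and hence quadruple descent. Four groups can give nine descents. The value $\psi=1$ must be excluded: there, for one linear activation with $\alpha_1\to\infty$, equation \eqref{eq:limit} gives $\Delta\le2g\to0$ at every $c\ge1$.

\section{Conclusion}\label{sec:conclusion}

A single network formula describes the excess risk of the MRFM at all polynomial scalings and all ridge levels, and the cuts of the network determine the maximal number of poles. Our approximation is additive and has no rate, so it does not give the order of a risk that tends to zero. Polynomial activations of degree at most $\ell$ with a negligible ridge are not covered. Finally, Theorem~\ref{thm:peaks} does not bound the number of local maxima of bounded height.

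\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

After some preliminaries, the proof has five steps.
\begin{enumerate}
\item We show that linear forms in the features have uniformly integrable squares, and that quadratic forms concentrate.
\item We average over the weights.
\item We average over the samples, in a problem with two added penalties.
\item We prove two spectral bounds.
\item We use these bounds to remove the penalties.
\end{enumerate}
In this appendix and the next, $c$ and $C$ are positive constants independent of $d$, and $d$ is large. A group quantity indexed by a neuron $b$ refers to the group of $b$.

\subsection{Preliminaries}

We use the following standard facts.
\begin{itemize}
\item $\la Y_{k,\theta},Y_{k,\theta'}\ra=Q_k(\la\theta,\theta'\ra/d)$ and $\E\,Y_{k,\theta}\otimes Y_{k,\theta}=P_k/B_k$. Since $|Q_k|\le1$ on $[-1,1]$, Markov's inequality for polynomials gives $|Q_k'|\le k^2$ there. Hence $\theta\mapsto Y_{k,\theta}$ is $k/\sqrt d$-Lipschitz. The ranks $B_k$ increase with $k$, and $B_k\ge\binom{k+d-2}{k}$.
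\item (Poincar\'e inequality.) On any product of copies of $\mathbb S$, $\Var F\le2\E\|\nabla F\|^2$.
\item (Hypercontractivity \cite{Beckner}.) A polynomial $F$ of degree at most $L$ on $\mathbb S$ satisfies $\|F\|_{L^4}\le3^{L/2}\|F\|$.
\item The density of $\la\theta,x\ra/\sqrt d$ is proportional to $(1-u^2/d)_+^{(d-3)/2}$. It converges to the normal density and is bounded by a constant multiple of it. So each $\mu_{jk}$ converges to the normalized Hermite coefficient of $\sigma_j$, and $\sum_k\mu_{jk}^2\to\E\sigma_j(\xi)^2$. Comparison with Hermite truncations gives $\eta_L^2:=\sup_{d\ge3}\sum_j\sum_{k>L}\mu_{jk}^2\to0$ as $L\to\infty$. For a regular group, $\sum_{k>\ell}\mu_{jk}^2\ge c$.
\end{itemize}

For $m\le Cd^{\ell+1-\delta/2}$ independent uniform points $\theta_b\in\mathbb S$, let $\mathbf Q_k=(Q_k(\la\theta_b,\theta_{b'}\ra/d))_{b,b'\le m}$. Proposition 3 of \cite{GMMM} gives $\E\|\mathbf Q_k-I\|\to0$ for each fixed $k>\ell$. Also $\E\|\mathbf Q_k-I\|_F^2\le m^2/B_k$, and $\sum_{k\ge k_0}B_k^{-1}=O(d^{-k_0})$ for fixed $k_0$. Taking $k_0=2\ell+2$ yields
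\begin{equation}\label{eq:gram}
\E\sup_{k>\ell}\|\mathbf Q_k-I\|\to0 .
\end{equation}

A dot denotes $\kappa\,\partial/\partial\kappa$, and $\bar s=\max_js_j/N_j\le1$.

\begin{lemma}\label{lem:det}
Equations \eqref{eq:system} and \eqref{eq:kappa} have unique solutions, and
\[
\dot\nu_j=-p_j\nu_j,\qquad\dot g_k=q_kg_k,\qquad\dot{\df}=-\cC,\qquad|\dot\cC|\le\cC\le\bar s\,\df .
\]
If $\kappa/\kappa_*$ stays in a compact subset of $(0,\infty)$, then
\[
\df\le C\min(n,N),\qquad\sup_{k>\ell}(1-g_k)\le Cd^{-\delta},\qquad\sup_k(q_k+|\dot q_k|)\le C\bar s .
\]
\end{lemma}

\begin{proof}
System \eqref{eq:system} describes the critical points of
\[
\kappa\sum_j\nu_j+\sum_kB_k\log\Big(1+B_k^{-1}\sum_j\omega_j^2\mu_{jk}^2\nu_j\Big)-\sum_jN_j\log\nu_j .
\]
In the variables $\log\nu_j$ this function is coercive and has a positive definite Hessian. So the solution is unique and smooth in $\kappa$.

Differentiate the identities $s_j+\sum_kw_{jk}=N_j$ and $B_kg_k+\sum_jw_{jk}=B_k$. The result says that $(-\dot\nu_j/\nu_j,\dot g_k/g_k)$ solves \eqref{eq:kirchhoff}, so this pair is $(p,q)$. Truncation to $[0,1]$ does not increase the energy in \eqref{eq:energy}. Hence $0\le p_j\le1$, and then $0\le q_k\le1-g_k$ and $p_j\ge s_j/N_j$. By \eqref{eq:kirchhoff}, the minimal energy is
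\[
\cC=\sum_js_j(1-p_j).
\]
As $\df=N-\sum_js_j$, we get $\dot\df=-\cC$ and $\cC\le\bar s\,\df$. Each coefficient in \eqref{eq:energy} has logarithmic derivative at most $1$ in absolute value, so $|\dot\cC|\le\cC$. The left side of \eqref{eq:kappa} decreases strictly from $\infty$ to $0$, so $\kappa_*$ exists and is unique.

The bound on $\df$ follows from $\df(\kappa_*)\le\min(n,N)$ and $|\dot\df|\le\df$. The bound on $g_k$ follows from $B_k(1-g_k)\le\df$. A group that is not regular has $\omega_j^2\le C\lambda/n\le C\kappa$. Therefore, for every group,
\[
1-\sum_k\frac{w_{jk}}{N_j}(1-g_k)=\frac{\kappa+\omega_j^2\sum_k\mu_{jk}^2g_k^2}{\kappa+e_j}\ge c .
\]
Now \eqref{eq:kirchhoff} gives $\|p\|_\infty\le\bar s+(1-c)\|p\|_\infty$. Its derivative gives
\[
|\dot q_k|\le(1-g_k)(\|p\|_\infty+\|\dot p\|_\infty),\qquad|\dot p_j|\le p_j+(1-c)(\|p\|_\infty+\|\dot p\|_\infty).
\]
These three inequalities prove the last claim.
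\end{proof}

\paragraph{Reductions.}
We may assume $\lambda_d>0$. Indeed, for fixed $d$ the risk is continuous at $\lambda=0$, so a diagonal choice of small $\lambda_d$ gives the ridgeless case. Multiplying $\lambda$ and all $\omega_j^2$ by a common factor changes none of $R_d$, $\Delta_d$, $\cB_d$ or the assumptions. We use this to normalize
\[
\kappa_*=1/n,\qquad\text{so that}\qquad\lambda+\df(\kappa_*)/n=1 .
\]
Put $\pi_j=n\omega_j^2/(1+n\omega_j^2)$ and $\gamma_j=\omega_j^2\sum_{k>\ell}\mu_{jk}^2$. Let $\kappa=1/(nv)$ with $v>0$ fixed. By Lemma~\ref{lem:det}, $e_j\asymp\gamma_j\asymp\omega_j^2$ for regular groups, and $\kappa+e_j\asymp\kappa+\gamma_j\asymp n^{-1}+\omega_j^2$ for all groups. Consequently
\begin{equation}\label{eq:weights}
\df\le C\sum_jN_j\pi_j,\qquad\sum_{j\text{ regular}}N_j\pi_j\le C\min(n,N),\qquad\sum_{j\text{ not regular}}N_j\pi_j\le C\lambda n .
\end{equation}

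Write $f=f_d$. With $\kappa=1/(nv)$, define
\[
D_d(v)=\kappa\,\df(\kappa),\qquad\Psi_d(v)=v\sum_kg_k\|P_kf\|^2 .
\]
By Lemma~\ref{lem:det}, these functions are locally bounded in $C^2$, and $D_d'(1)=\Delta_d-1$, $\Psi_d'(1)=\cB_d$. It suffices to prove the theorem along a further subsequence of any given subsequence. So we assume that $D_d\to D$ and $\Psi_d\to\Psi$ locally in $C^1$, that $\lambda_d\to\lambda_\infty$, and that $\Delta_d\to\Delta_\infty$. The function $\chi(v)=vD(v)$ is nondecreasing, and
\begin{equation}\label{eq:chi}
\chi(1)=1-\lambda_\infty,\qquad\chi'(1)=\Delta_\infty-\lambda_\infty .
\end{equation}

\subsection{Step 1: linear and quadratic forms in the features}

Let $U=\Phi^*\Phi$ be the Gram matrix of the $\phi_b$, and $U^{>L}$ that of the $P_{>L}\phi_b$. Put $W=I+nU$ and $\Lambda=\diag(\kappa+\gamma_b)$. Let $z=(\phi_b(x))_b$ for a fresh input $x$.

\begin{lemma}\label{lem:forms}
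For fixed $v>0$ and $\kappa=1/(nv)$,
\begin{equation}\label{eq:diag}
\|\Lambda^{-1/2}(\kappa I+U^{>\ell})\Lambda^{-1/2}-I\|\to0\quad\text{in probability}.
\end{equation}
There are events $\Omega_d$, depending only on $\Theta$ and of probability tending to one, on which the following hold uniformly, also for every subfamily of the neurons.
\begin{enumerate}
\item[(a)] The functions $(\Phi a)^2$ with $a^\top Wa\le n$ are uniformly integrable.
\item[(b)] $\tr UW^{-1}\le C$, and $\E_x|z^\top Az-\tr AU|\le o(1)\,\|W^{1/2}AW^{1/2}\|$ for all matrices $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi=\diag(\pi_b)$. We first show that, on the regular neurons,
\begin{equation}\label{eq:wgram}
\sup_{k>\ell}\|\Pi^{1/2}(\mathbf Q_k-I)\Pi^{1/2}\|\to0\quad\text{in probability}.
\end{equation}
By \eqref{eq:weights}, at most $m=\lceil Cd^{\ell+1-\delta/2}\rceil$ of these neurons have $\pi_b\ge d^{-\delta/2}$, and \eqref{eq:gram} handles their block. Divide each remaining group into blocks of size at most $m$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. So on the remaining groups,
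\[
\E\sup_{k>\ell}\|\Pi^{1/2}\mathbf Q_k\Pi^{1/2}\|\le2\sum_j\pi_j(1+N_j/m)=O(d^{-\delta/2}).
\]
Positivity and Cauchy--Schwarz control the off-diagonal block. This proves \eqref{eq:wgram}.

For $L\ge\ell$ we have $\Lambda^{-1/2}U^{>L}\Lambda^{-1/2}=\sum_{k>L}M_k\Pi^{1/2}\mathbf Q_k\Pi^{1/2}M_k$. Here $M_k$ is diagonal, vanishes outside the regular groups, and satisfies $\|M_k\|^2\le C\sum_j\mu_{jk}^2$. Thus \eqref{eq:wgram} gives \eqref{eq:diag}. Taking $v=1$, we also get, with probability tending to one,
\begin{equation}\label{eq:W}
W\succeq c\diag(1+n\omega_b^2),\qquad nU^{>L}\preceq C\eta_L^2W\quad\text{for all }L\ge\ell .
\end{equation}
If $a^\top Wa\le n$, then $\|P_{>L}\Phi a\|\le C\eta_L$ and $\|P_{\le L}\Phi a\|_{L^4}\le3^{L/2}$. This proves (a).

For (b), \eqref{eq:W} and \eqref{eq:weights} give $\tr UW^{-1}\le C\sum_b\pi_b/n\le C$. If $\|W^{1/2}AW^{1/2}\|\le1$, then by \eqref{eq:W} we can write $z^\top Az=\tilde z^\top\tilde A\tilde z$, where
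\[
\|\tilde A\|\le C,\qquad\tilde z_b=\sqrt{\pi_b/n}\;\sigma_b(\la\theta_b,x\ra/\sqrt d).
\]
In $\tilde z$, replace each $\sigma_j$ by a smooth compactly supported function at Gaussian $L^2$ distance at most $\eta<1$. This changes the quadratic form by at most $C\eta$ in $L^1$. After the replacement, $\|\tilde z\|\le C_\eta$, and the Jacobian of $\tilde z$ has squared norm at most $C_\eta\|V\|$, where $V=\sum_b\pi_b\theta_b\theta_b^\top/(nd)$. By the Poincar\'e inequality, the form has variance at most $C_\eta\|V\|$. Finally $\E\|V\|_F^2\le C/n+C/d$. Letting $d\to\infty$ and then $\eta\to0$ proves (b). All the bounds used pass to subfamilies.
\end{proof}

\subsection{Step 2: averaging over the weights}

Let $T=\Phi\Phi^*$ and $\kappa=1/(nv)$. Define
\begin{align*}
D_\Theta(v)&=\tr U(I+vnU)^{-1}=\kappa\tr T(T+\kappa)^{-1},\\
\Psi_\Theta(v)&=\min_a\big\{\|a\|^2/n+v\|f-\Phi a\|^2\big\}=v\la f,\kappa(T+\kappa)^{-1}f\ra .
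\end{align*}

\begin{proposition}\label{prop:weights}
For each $v>0$, $D_\Theta(v)\to D(v)$ and $\Psi_\Theta(v)\to\Psi(v)$ in probability.
\end{proposition}

\begin{proof}
We prove that
\begin{equation}\label{eq:aniso}
\sup_{\|F\|\le1}\E\Big|\la F,\kappa(T+\kappa)^{-1}F\ra-\sum_kg_k\|P_kF\|^2\Big|\to0 .
\end{equation}

\emph{High degrees.} The quadratic form lies in $[0,1]$ and equals the minimum over $a$ of
\[
\|P_{>\ell}F\|^2+\|P_{\le\ell}(F-\Phi a)\|^2+a^\top(\kappa I+U^{>\ell})a-2\la P_{>\ell}F,\Phi a\ra .
\]
The last term has absolute value at most $\epsilon(1+a^\top\Lambda a)$, where $\epsilon^2=\sum_b\la P_{>\ell}F,\phi_b\ra^2/(\kappa+\gamma_b)$. By \eqref{eq:weights}, $\E\epsilon^2\le C\min(n,N)/B_{\ell+1}\to0$. Together with \eqref{eq:diag}, this shows that the form equals $\|P_{>\ell}F\|^2+\la P_{\le\ell}F,GP_{\le\ell}F\ra+o_\PP(1)$, where
\[
G=\Big(I+\sum_b\zeta_b\otimes\zeta_b\Big)^{-1},\qquad\zeta_b=\frac{P_{\le\ell}\phi_b}{\sqrt{\kappa+\gamma_b}} .
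\]
Since $g_k\to1$ uniformly in $k>\ell$, we may now work on the range of $P_{\le\ell}$.

\emph{Concentration.} The vector $\zeta_b$ has norm at most $C$ and is $C/\sqrt d$-Lipschitz in $\theta_b$. For a unit vector $F$ we have $\sum_b\la\zeta_b,GF\ra^2\le1$, and
\[
\|\nabla_{\theta_b}\la F,GF\ra\|\le C|\la\zeta_b,GF\ra|/\sqrt d .
\]
So $\Var\la F,GF\ra\le C/d$. The same holds for the operator $G^{(b)}$ with neuron $b$ omitted. Let $m_b=1+\la\zeta_b,G^{(b)}\zeta_b\ra\in[1,C]$ and $\bar m_b=\E m_b$. By rotation invariance, $\E[m_b\mid\theta_b]$ is constant. Hence $\Var m_b\le C/d$.

\emph{The mean.} For $m\in[1,\infty)^K$ put
\[
\Sigma_j=\sum_{k\le\ell}\frac{\omega_j^2\mu_{jk}^2}{(\kappa+\gamma_j)B_k}P_k,\qquad\bar G(m)=\Big(I+\sum_j\frac{N_j\Sigma_j}{m_j}\Big)^{-1},
\]
and let $\bar G=\bar G(\bar m)$. We have $\E\,\zeta_b\otimes\zeta_b=\Sigma_b$ and $G^{(b)}\zeta_b=m_bG\zeta_b$. The resolvent identity therefore gives
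\begin{equation}\label{eq:mean}
\E G-\bar G=\sum_b\frac{\bar G\Sigma_b}{\bar m_b}\,\E(G-G^{(b)})+\sum_b\E\Big[\Big(\frac{m_b}{\bar m_b}-1\Big)\bar G(\zeta_b\otimes\zeta_b)G\Big].
\end{equation}
The positive operators $G^{(b)}-G=m_b\,G\zeta_b\otimes G\zeta_b$ have sum at most $CI$. By exchangeability, $\|\E(G^{(b)}-G)\|\le C/N_j$ for $b$ in group $j$. Also $\|\bar G\Sigma_j\|\le C/N_j$. So the first sum in \eqref{eq:mean} tends to zero in norm.

Test the second sum on unit vectors $F,F'$. By Cauchy--Schwarz and $\sum_b\la\zeta_b,GF'\ra^2\le1$, its square is at most
\[
\sum_b\E\big[(m_b-\bar m_b)^2\la\bar GF,\zeta_b\ra^2\big]\le Cd^{-1/2}\sum_b\la\bar GF,\Sigma_b\bar GF\ra\le Cd^{-1/2}.
\]
Here we used $\E(m_b-\bar m_b)^4\le C/d$ and hypercontractivity in $\theta_b$. Thus $\|\E G-\bar G\|\to0$, and
\[
\bar m_j=1+\tr\Sigma_j\bar G(\bar m)+o(1).
\]

\emph{Stability.} In the variables $\log m_j$, the map $m\mapsto(\log(1+\tr\Sigma_j\bar G(m)))_j$ has nonnegative partial derivatives, with row sums at most $\tr\Sigma_j/(1+\tr\Sigma_j)\le1-c$. It is therefore a contraction in the maximum norm. Let $m_j^*=(\kappa+e_j)/(\kappa+\gamma_j)$; the same formulas and bound apply to any positive $m$. By \eqref{eq:system}, $\bar G(m^*)=\sum_{k\le\ell}g_kP_k$. By Lemma~\ref{lem:det}, $m^*$ is a fixed point up to $o(1)$. So $\bar m-m^*\to0$, which proves \eqref{eq:aniso} and the claim about $\Psi_\Theta$.

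Deleting one neuron perturbs the contraction by $o(1)$, because $N_j\to\infty$. So \eqref{eq:aniso} also holds for $T^{(b)}=T-\phi_b\otimes\phi_b$. Hence $E_b=\la\phi_b,\kappa(T^{(b)}+\kappa)^{-1}\phi_b\ra$ satisfies $\E|E_b-e_b|=o(\omega_b^2)$. Since $\tr T(T+\kappa)^{-1}=\sum_bE_b/(\kappa+E_b)$, we conclude from \eqref{eq:weights} that
\[
\E\big|\tr T(T+\kappa)^{-1}-\df(\kappa)\big|\le\sum_b\frac{\E|E_b-e_b|}{\kappa+e_b}=o(n).\qedhere
\]
\end{proof}

The functions $D_\Theta$ and $\Psi_\Theta$ are monotone and have continuous limits. After shrinking $\Omega_d$, we may assume that on $\Omega_d$ they converge locally uniformly.

\subsection{Step 3: averaging over the samples}

\begin{lemma}\label{lem:trace}
Condition on $\Theta\in\Omega_d$. For $0\le i\le n$ and $u,t$ in a compact subset of $(0,\infty)$, put
\[
G=\Big(I+tnU+u^{-1}\sum_{m\le i}z_mz_m^\top\Big)^{-1},\qquad\bar h=\E\tr UG,\qquad\hat\rho=\frac1{u+\bar h}.
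\]
Then, uniformly, $\E|z^\top Gz-\bar h|\to0$ and $\bar h=D_\Theta(t+i\hat\rho/n)+o(1)$. The same holds for any subfamily of neurons, with its own $U$ and $D_\Theta$.
\end{lemma}

\begin{proof}
Let $G^{(m)}$ omit sample $m$, and let $\bar G=(I+(tn+i\hat\rho)U)^{-1}$. Each of $G$, $G^{(m)}$, $\bar G$ is at most $CW^{-1}$, and $nU\preceq W$. Since $G^{(m)}-G$ has rank one, omitting a sample changes $\tr UG$ and $n\tr GU\bar GU$ by $O(1/n)$. The Efron--Stein inequality gives $\Var\tr UG=O(1/n)$. With Lemma~\ref{lem:forms}(b), this proves the first claim.

The resolvent and Sherman--Morrison identities give
\[
\tr U(G-\bar G)=\frac1n\sum_{m\le i}\Big[\hat\rho\,n\tr GU\bar GU-\frac{z_m^\top(nG^{(m)}U\bar G)z_m}{u+z_m^\top G^{(m)}z_m}\Big].
\]
Lemma~\ref{lem:forms}(b) applies to the numerator and the denominator. The numerator has bounded conditional mean, and the denominator is at least $u$. So each bracket tends to zero in $L^1$, uniformly.
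\end{proof}

For $u>0$ and $t\ge0$, define
\[
\cF(u,t)=\min_a\Big\{\frac{\|a\|^2}n+\frac{\|y-Za\|^2}{un}+t\|f-\Phi a\|^2\Big\},
\]
and let $R(u,t)$ be the excess risk of the minimizer. Then $R_d=R(\lambda,0)$. For $t>0$, let $\rho=\rho(u,t)>0$ solve
\begin{equation}\label{eq:rho}
\rho\,(u+D(t+\rho))=1 .
\end{equation}
Since $\chi$ is nondecreasing, so is $\rho\mapsto\rho D(t+\alpha\rho)$ for every $\alpha\ge0$. In particular the left side of \eqref{eq:rho} has slope at least $u$, so $\rho$ is unique and of class $C^1$.

\begin{proposition}\label{prop:samples}
If $u_d\to u>0$ and $t>0$, then in probability
\begin{equation}\label{eq:Rut}
R(u_d,t)+\tau^2\to\frac{\tau^2+\Psi'(t+\rho)}{1+\rho^2D'(t+\rho)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $t_i=t+\rho(1-i/n)$. Let $\cF_i$ be the minimum defining $\cF(u_d,t_i)$ when only the first $i$ samples are kept, with the same factors $1/n$. Then $\cF_0=\Psi_\Theta(t+\rho)$ and $\cF_n=\cF(u_d,t)$. Let $\tilde\cF_i$ be the minimum with parameter $t_i$ and the first $i-1$ samples. Let $\tilde f_i=\Phi\tilde a_i$ be its fitted function, and $G_i$ the corresponding matrix from Lemma~\ref{lem:trace}. Put
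\[
H_i=z_i^\top G_iz_i,\qquad\varrho_i=y_i-\tilde f_i(x_i).
\]
The objective defining $\tilde\cF_i$ has quadratic part $G_i^{-1}/n\succeq tU$. Completing the square gives
\begin{equation}\label{eq:increments}
\cF_i-\tilde\cF_i=\frac{\varrho_i^2}{n(u_d+H_i)},\qquad\cF_{i-1}-\tilde\cF_i=\frac\rho n\|f-\tilde f_i\|^2\big(1+O(1/n)\big).
\end{equation}
The equation $\hat\rho\,(u+D(t_i+i\hat\rho/n))=1$ is solved by $\hat\rho=\rho$, and its left side has slope at least $u$. By Lemma~\ref{lem:trace}, the bounded variables $\epsilon_i=(u_d+H_i)^{-1}-\rho$ therefore satisfy $\max_i\E|\epsilon_i|\to0$.

Fix $M$ and let $\mathcal A_i=\Omega_d\cap\{\sum_{m<i}y_m^2\le Mn\}$. All these events hold together with probability at least $1-C/M-o(1)$. On $\mathcal A_i$, comparison with $a=0$ gives $\tilde a_i^\top W\tilde a_i\le C_Mn$. By Lemma~\ref{lem:forms}(a), the variables $\mathbf 1_{\mathcal A_i}\tilde f_i(x_i)^2$ are uniformly integrable.

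The variable $H_i$ is unchanged by a simultaneous rotation of $\Theta,x_1,\dots,x_i$. So, without conditioning on $\Theta$, it is independent of $(x_i,\varepsilon_i)$, and $\E y_i^2|\epsilon_i|=\E y_i^2\,\E|\epsilon_i|$. Combining the last two observations,
\[
\max_i\E\big[\mathbf 1_{\mathcal A_i}\varrho_i^2|\epsilon_i|\big]\to0 .
\]

Given $\Theta$ and the earlier samples, $\varrho_i^2$ has mean $\|f-\tilde f_i\|^2+\tau^2$. Truncate $\mathbf 1_{\mathcal A_i}\varrho_i^2$ at $\eta n$. By Assumption~\ref{as:target} and uniform integrability, this costs $o(1)$ in $L^1$, uniformly in $i$. The average of the truncated martingale differences has variance at most $C_M\eta$. Letting $d\to\infty$, $\eta\to0$ and $M\to\infty$ in this order, we obtain
\[
\frac1n\sum_i\big(\varrho_i^2-\|f-\tilde f_i\|^2-\tau^2\big)\to0\quad\text{in probability}.
\]
Summing \eqref{eq:increments} now gives $\cF(u_d,t)\to\Psi(t+\rho)+\rho\tau^2$ in probability.

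The function $\cF(u_d,\cdot)$ is concave with derivative $R(u_d,\cdot)$, and its limit is differentiable. So the derivatives converge in probability. Differentiating \eqref{eq:rho} gives $1+\partial_t\rho=(1+\rho^2D'(t+\rho))^{-1}$, and \eqref{eq:Rut} follows.
\end{proof}

\subsection{Step 4: two spectral bounds}

\begin{lemma}\label{lem:smallball}
Let $\zeta_1,\dots,\zeta_m$ be i.i.d.\ vectors with second moment matrix $S$. Let $A\succeq0$ be deterministic, with $S+A$ invertible. Suppose that $\E|\zeta_1^\top a|\ge c_0>0$ on the set $\mathcal T=\{a:a^\top Sa=1,\ a^\top Aa\le1\}$. Then
\[
S\preceq A+\frac4{c_0^2m}\sum_i\zeta_i\zeta_i^\top
\]
with probability at least $1-12c_0^{-1}\sqrt{\tr S(S+A)^{-1}/m}$.
\end{lemma}

\begin{proof}
On $\mathcal T$ we have $a^\top(S+A)a\le2$. Let $\epsilon_i$ be independent signs. Symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
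\[
\E\sup_{\mathcal T}\Big|\frac1m\sum_i|\zeta_i^\top a|-\E|\zeta_1^\top a|\Big|\le4\,\E\sup_{\mathcal T}\Big|\frac1m\sum_i\epsilon_i\zeta_i^\top a\Big|\le4\sqrt{\frac{2\tr S(S+A)^{-1}}m}.
\]
By Markov's inequality, with the stated probability $m^{-1}\sum_i(\zeta_i^\top a)^2\ge c_0^2/4$ on all of $\mathcal T$. If $a^\top Sa=1$ and $a\notin\mathcal T$, then $a^\top Aa>1$.
\end{proof}

Note that functions of unit $L^2$ norm with uniformly integrable squares have $L^1$ norms bounded below.

\begin{proposition}\label{prop:spectral}
Suppose that $\Delta_\infty>0$.
\begin{enumerate}
\item[(a)] $nU\preceq M_d(I+Z^\top Z)$ for some $M_d=O_\PP(1)$.
\item[(b)] If also $\lambda_\infty=0$, then $\lambda_{\min}(ZZ^\top)^{-1}=O_\PP(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:chi}, either $\chi(1)<1$, or $\chi(1)=1$ and $\chi'(1)>0$. So we can choose $\alpha\in(\chi(0+),1)$. Apply Lemma~\ref{lem:trace} with $i=\lfloor\alpha n\rfloor$, $u=1$ and $t\le1$. The limit $\rho$ of $\hat\rho$ satisfies
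\[
1=\rho+\rho D(t+\alpha\rho)\le\rho+\chi(t+\rho)/\alpha .
\]
Hence $\rho$ is bounded below as $t\to0$, and $\limsup_d\bar h\le C$ with $C$ independent of small $t$.

Condition on $\Theta\in\Omega_d$ and on the first $i$ samples. Apply Lemma~\ref{lem:smallball} to the remaining rows, with
\[
S=U,\qquad A=\frac1{tn}\Big(I+\sum_{m\le i}z_mz_m^\top\Big).
\]
On $\mathcal T$ we have $\|\Phi a\|=1$ and $a^\top Wa\le2n$. So Lemma~\ref{lem:forms}(a) supplies a constant $c_0$ independent of $t$. Also $\tr S(S+A)^{-1}=tn\tr UG$. Therefore $nU\preceq Ct^{-1}(I+Z^\top Z)$ with probability at least $1-C\sqrt t-o(1)$.

(b) Now $\df(\kappa_*)/n\to1$, so $n\le2N$ and \eqref{eq:gram} applies to the inputs. By \eqref{eq:weights}, along a subsequence some regular group $j$ has $N_j\pi_j\ge cn$. By \eqref{eq:chi}, $\chi(2)>1$.

Hold out $m=\lceil\eta N_j\rceil$ neurons of group $j$, and mark the quantities of the retained family with a minus sign. Adding a neuron $b$ raises $\tr T(T+\kappa)^{-1}$ by at most $\min(1,\|\phi_b\|^2/\kappa)$. So on $\Omega_d$ the nondecreasing function $\chi^-(v)=vD^-_\Theta(v)$ satisfies
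\[
\chi^-(2)\ge\chi(2)-C\eta-o(1).
\]
Fix $\eta$ so small that this is at least $1+c$. Then also $m\ge cn$ and $m\omega_j^2\ge c$.

Apply Lemma~\ref{lem:trace} to the retained family, with $i=n-1$, any fixed $u\in(0,1)$, and a small fixed $t$. If $\hat\rho\ge3$, then
\[
1\ge\hat\rho\bar h\ge\frac3{3+t}\chi^-(2)-o(1)>1,
\]
which is impossible. So $\hat\rho<3$. Let $\mathbf K=Z^-(Z^-)^\top$. By the Schur complement formula, the last diagonal entry of $(\mathbf K+u)^{-1}$ is $1/(u+(z_n^-)^\top G^-z_n^-)$ with $t=0$, and this expression increases with $t$. By exchangeability of the samples,
\[
\E\tr(\mathbf K+u)^{-1}\le(3+o(1))n .
\]
So the number $n_u$ of eigenvalues of $\mathbf K$ below $u$ satisfies $\E n_u\le7un$ for large $d$.

Condition on the inputs and on the retained neurons. The held-out columns of $Z$, divided by $\omega_j$, are i.i.d.\ with second moment matrix $S=\sum_k\mu_{jk}^2\mathbf Q_k$, where $\mathbf Q_k$ is now built from the inputs. By \eqref{eq:gram}, we may assume $\sup_{k>\ell}\|\mathbf Q_k-I\|\le1/2$. Then $S\succeq cI$, and $\tr S\le Cn$. If $a^\top Sa=1$, the function $\theta\mapsto\sum_ia_i\sigma_j(\la\theta,x_i\ra/\sqrt d)$ has norm one, and for $L\ge\ell$ its part of degree above $L$ has norm at most $C\eta_L$. By hypercontractivity these functions have uniformly integrable squares. So Lemma~\ref{lem:smallball} applies with $c_0$ independent of $u$.

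Take $A=\mathbf K/u^2$. Adding a positive matrix of rank $n_u$ makes $A$ at least $I/u$, and changes $\tr S(S+A)^{-1}$ by at most $n_u$. Thus $\tr S(S+A)^{-1}\le n_u+u\tr S$. Lemma~\ref{lem:smallball} gives
\[
cI\preceq S\preceq Cu^{-2}ZZ^\top
\]
with probability at least $1-C\sqrt u-o(1)$.
\end{proof}

\subsection{Step 5: completion of the proof}

Let $\hat f_{u,t}$ be the fitted function for $\cF(u,t)$, and put $\Xi_u=n\Phi(I+Z^\top Z/u)^{-1}\Phi^*\succeq0$. The normal equations give
\begin{equation}\label{eq:normal}
f-\hat f_{u,0}=(I+t\Xi_u)(f-\hat f_{u,t}).
\end{equation}

\begin{proof}[Proof of part 1]
For $u\le1$, Proposition~\ref{prop:spectral}(a) gives $\|\Xi_u\|\le M_d$. So
\begin{equation}\label{eq:removet}
R(u,t)\le R(u,0)\le(1+tM_d)^2R(u,t).
\end{equation}
Suppose first that $\lambda_\infty>0$, and take $u_d=\lambda_d$. By \eqref{eq:chi}, $\rho\to1$ as $t\to0$. The right side of \eqref{eq:Rut} then tends to $(\tau^2+\Psi'(1))/\Delta_\infty=\lim(\cR_d+\tau^2)$. With \eqref{eq:removet}, this proves the claim.

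Now let $\lambda_\infty=0$ and fix $u\in(0,1)$. The difference $a=\hat a_\lambda-\hat a_u$ equals
\[
(u-\lambda)Z^\top(ZZ^\top+\lambda)^{-1}(ZZ^\top+u)^{-1}y .
\]
Write $\varsigma=\lambda_{\min}(ZZ^\top)$. By Proposition~\ref{prop:spectral},
\[
\|\Phi a\|^2\le\frac{M_d}n\big(\|a\|^2+\|Za\|^2\big)\le u^2M_d(\varsigma^{-3}+\varsigma^{-2})\frac{\|y\|^2}n=u^2\,O_\PP(1),
\]
where the last factor does not depend on $u$. As $u=t\to0$, the left side of \eqref{eq:rho} tends to $\chi(\rho)$ for each fixed $\rho>0$. By \eqref{eq:chi}, this is below $1$ for $\rho<1$ and above $1$ for $\rho>1$. So again $\rho(u,u)\to1$, and \eqref{eq:Rut} and \eqref{eq:removet} finish the proof.
\end{proof}

\begin{proof}[Proof of part 2]
Here $\lambda_\infty=0$ and $\cC(\kappa_*)/n\to0$. Since $|\dot\cC|\le\cC$, we get $\chi\equiv1$. For $t=u$, equation \eqref{eq:rho} becomes $\rho(u+\rho)=1$.

Let $\Gamma_{u,t}:\R^n\to L^2$ be the linear map from the labels to $\hat f_{u,t}$ when $f=0$. Comparison with $a=0$ gives $\|\Gamma_{u,u}\|^2\le1/(u^2n)$. Proposition~\ref{prop:samples} with $f=0$ gives
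\[
\|\Gamma_{u,u}\varepsilon\|^2\to\tau^2\rho^4/(1-\rho^4).
\]
For matrices $A$ independent of $\varepsilon$ with $\|A\|=O(1/n)$, we have $\varepsilon^\top A\varepsilon-\tau^2\tr A\to0$ in probability. Indeed, the off-diagonal part has variance $O(1/n)$, and truncation handles the diagonal part.

By \eqref{eq:normal},
\[
\Gamma_{u,u}=(I+u\Xi_u)^{-1}\,\Gamma_{\lambda,0}\,(ZZ^\top+\lambda)(ZZ^\top+u)^{-1}.
\]
For $\lambda\le u$, the singular values of $\Gamma_{\lambda,0}$ therefore dominate those of $\Gamma_{u,u}$. Choose a contraction $O$ of $L^2$, independent of $\varepsilon$, such that $\Gamma'=O\Gamma_{\lambda,0}$ has the singular values of $\Gamma_{u,u}$. For the actual target, $R_d=\|F-\Gamma_{\lambda,0}\varepsilon\|^2$ with $F$ independent of $\varepsilon$. If $e$ is a unit vector whose span contains $OF$, then
\[
R_d\ge\|OF-\Gamma'\varepsilon\|^2\ge\|\Gamma'\varepsilon\|^2-\la e,\Gamma'\varepsilon\ra^2=\frac{\tau^2\rho^4}{1-\rho^4}+o_\PP(1).
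\]
Let $u\to0$, so that $\rho\to1$.
\end{proof}

\begin{proof}[Proof of part 3]
We return to the normalization $\omega_j=1$. By \eqref{eq:kappa}, $n\kappa_*\le\lambda+CN$, so $\Delta_d\ge c$. By part 1, it remains to show that $\|\Phi\hat a_\lambda\|^2$ is uniformly integrable.

We have $\|\hat a_\lambda\|^2\le\|y\|^2/\lambda$, and the right side is bounded in $L^2$ and independent of $\Theta$. Also $\|U^{>0}\|\le C\sup_{k\ge1}\|\mathbf Q_k\|$. This is uniformly integrable, by \eqref{eq:gram} and the standard bound $\E\|\mathbf Q_1\|^2=O(1)$. Hence $\|P_{>0}\Phi\hat a_\lambda\|^2$ is uniformly integrable. Since $\|Z\hat a_\lambda\|\le\|y\|$,
\[
|P_0\Phi\hat a_\lambda|\le\frac{\|y\|}{\sqrt n}+\|\hat a_\lambda\|\,\Big\|\frac1n\sum_iz_i-\E_xz\Big\| .
\]
The last norm has bounded moments of all orders, by the Marcinkiewicz--Zygmund inequality in each coordinate. So the left side has a bounded third moment.
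\end{proof}

\section{Proof of Corollary~\ref{cor:ridgeless}}

We work at $\kappa=\kappa_*$, where all bounds below are uniform in $\lambda>0$. We have $e_j\asymp1$, so $\df/N\asymp1/(1+\kappa)$ and $\bar s\asymp\kappa/(1+\kappa)$. By \eqref{eq:kirchhoff} and $q_k\le1-g_k$,
\[
1-p_j\ge\sum_kw_{jk}g_k/N_j\ge c\,\df/N .
\]
Thus $\cC\ge c(N-\df)\,\df/N$, and
\[
n\Delta_d=n-\df+\cC\ge c\,(n-\df^2/N)\ge cn\big(1-\min\{n/N,N/n\}\big).
\]
So part 1 of Theorem~\ref{thm:main} applies.

Regard $\cR_d$ as a function of $\kappa_*$. By Lemma~\ref{lem:det}, $|\dot\cB_d|+|\dot\Delta_d|\le C\bar s$. By \eqref{eq:kappa}, $\partial_\lambda\log\kappa_*=1/(n\kappa_*\Delta_d)$. Hence
\[
|\partial_\lambda\cR_d|\le\frac{C}{n(1+\kappa_*)}\le\frac{C\,\df}{nN}\le\frac CN .
\]
Integrating in $\lambda$ completes the proof.\qed

\section{Proofs of Proposition~\ref{prop:limit} and Theorem~\ref{thm:peaks}}\label{app:peaks}

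In this appendix $c$ is again the model complexity.

\begin{lemma}\label{lem:mono}
Fix the activations and $\bar\lambda$. If $(\kappa,g)$ and $(\kappa',g')$ solve \eqref{eq:limit} at $c\le c'$ respectively, then $\kappa\le\kappa'$ and $g/\kappa\ge g'/\kappa'$. In particular the solution is unique, and each $s_j/\psi_j$ is nondecreasing in $c$.
\end{lemma}

\begin{proof}
Put $X=1/\kappa$ and $Y=g/\kappa$. Then $(s_j,l_j,h_j)=\psi_j(1,\alpha_jY,\beta_jX)/(1+\alpha_jY+\beta_jX)$, and the equations become
\[
\sum_jl_j+Y/X=1,\qquad\sum_jh_j+\bar\lambda X-Y/X=\psi-1 .
\]
If $Y'/Y>\max(1,X'/X)$, then all $l_j'\ge l_j$ and $Y'/X'>Y/X$. This contradicts the first equation. If $X'/X>1$ and $X'/X\ge Y'/Y$, then all $h_j'\ge h_j$, which contradicts the second. Hence $X'\le X$ and $Y'\le Y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}

Since $\lambda\le n\kappa_*\le\lambda+CN$, the numbers $\kappa_*$ and $\nu_j/d$ stay in a compact subset of $(0,\infty)$, and $\Delta_d$ is bounded below. The edges at degree $0$ have total conductance $B_0=1=o(d)$, and $g_0\|P_0f_d\|^2\to0$ by hypothesis. Uniformly in $k\ge2$, $g_k\to1$ and $q_k\to0$. Divide \eqref{eq:system}, \eqref{eq:kappa} and \eqref{eq:kirchhoff} by $d$ and take subsequential limits. We obtain \eqref{eq:limit} and the equations for the stated minimizer, with $g=\lim g_1$ and $q=\lim q_1$. The limit is unique by Lemma~\ref{lem:mono}. So Theorem~\ref{thm:main} gives the convergence.

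For $J\subseteq\{1,\dots,K\}$, define
\[
\cut_0(J)=\sum_{j\in J}s_j+\sum_{j\notin J}(l_j+h_j),\qquad\cut_1(J)=g+\sum_{j\in J}(s_j+l_j)+\sum_{j\notin J}h_j ,
\]
and let $\cut$ be the smallest of all these numbers. They are the energies of the potentials $p_j=\mathbf 1\{j\notin J\}$ with $q=0$ and $q=1$. So $\cC\le\cut$.

Conversely, the $K+1$ optimal potentials miss some open subinterval of $[0,1]$ of length $1/(K+2)$. The edges that cross this interval form one of the cuts above. Thus
\begin{equation}\label{eq:cut}
\cut/(K+2)^2\le\cC\le\cut .
\end{equation}
Finally, \eqref{eq:limit} gives
\begin{equation}\label{eq:cutloc}
\psi|1-cr_J|\le\bar\lambda/\kappa+\cut_0(J),\qquad\psi|1-1/\psi-cr_J|\le\bar\lambda/\kappa+\cut_1(J).
\end{equation}
Together these prove \eqref{eq:location}.\qed

\subsection{Proof of Theorem~\ref{thm:peaks}}

Since $\tau>0$, \eqref{eq:cut} shows that $\cR^{(m)}(c_m)\to\infty$ if and only if $\bar\lambda/\kappa\to0$ and $\cut\to0$.

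\begin{proof}[Second conclusion]
By \eqref{eq:location} there are finitely many poles. Pass to a subsequence such that, at each pole, all $s_j,l_j,h_j$ converge and one fixed cut tends to zero. We write $a\ll b$ for $a/b\to0$. To each pole attach the set
\[
A=\{j:s_j\to0\}.
\]
By Lemma~\ref{lem:mono}, $A$ can only shrink as the pole moves to the right.

Call a pole \emph{pure} if every $s_j$ tends to $0$ or to $\psi_j$. At a pure pole, \eqref{eq:limit} gives $cr_A=1$. So the pure poles have distinct, nonempty, nested sets $A$, and there are at most $K$ of them.

At any other pole, some $s_i$ has its limit in $(0,\psi_i)$. Then no $\cut_0$ tends to zero, so $\cut_1(J)\to0$ for some $J$. By \eqref{eq:cutloc}, $cr_J=1-1/\psi$. This is impossible if $\psi<1$, which settles that case. For $\psi>1$ we have
\[
\emptyset\ne J\subseteq A,\qquad|A|\le K-1,\qquad h_j\to\psi_j\mathbf 1\{j\in J\}.
\]
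Also $i\notin J$, so $\alpha_ig/\kappa=l_i/s_i$ has a finite positive limit.

Let $c<c'$ be consecutive among the non-pure poles, and use primes for the quantities at $c'$. Then $r_{J'}<r_J$. We claim that
\begin{equation}\label{eq:dichotomy}
J'\subsetneq J\qquad\text{or}\qquad|A'|\le|A|-2 .
\end{equation}
Suppose that some $j$ lies in $J'\setminus J$. Then $\kappa'+\alpha_jg'\ll\beta_j\ll\kappa+\alpha_jg$. As $\kappa\le\kappa'$, this forces $g'\ll g$.

Since $r_{J'}<r_J$, there is also some $k\in J\setminus J'$. It satisfies $\kappa+\alpha_kg\ll\beta_k\ll\kappa'+\alpha_kg'$. As $g'\ll g$, we get $\alpha_kg'\ll\beta_k\ll\kappa'$. So $s_k'\to\psi_k'$, and $k\in A\setminus A'$.

Next take a group $i'$ for which $s'_{i'}$ has its limit in $(0,\psi'_{i'})$. Then $i'\ne k$ and $i'\notin A'$. The ratio $\alpha_{i'}g'/\kappa'$ has a positive limit, and $g'/\kappa'\ll g/\kappa$. So $\alpha_{i'}g/\kappa\to\infty$, and $i'\in A$. This proves \eqref{eq:dichotomy}.

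Divide the non-pure poles into maximal consecutive runs along which $J$ strictly decreases. A run has at most $|J|\le|A|$ members, where $J$ and $A$ belong to its first pole. By \eqref{eq:dichotomy}, $|A|$ drops by at least two between runs. So the number of non-pure poles is at most
\[
(K-1)+(K-3)+\cdots=\lfloor K^2/4\rfloor,
\]
where the sum runs over the positive terms.
\end{proof}

To construct poles, we prescribe $\kappa$ and solve for $g$ and $c$. The sums
\[
L=\sum_jr_jl_j/\psi_j,\qquad H=\sum_jr_jh_j/\psi_j
\]
depend on $(\kappa,g)$ but not on $c$. System \eqref{eq:limit} is equivalent to
\begin{equation}\label{eq:balance}
(\psi-\bar\lambda/\kappa)L=(1-g)(L+H),\qquad c=\frac{1-\bar\lambda/(\psi\kappa)}{L+H}.
\end{equation}

\begin{proof}[First conclusion]
Take $\kappa=m^{i-1/2}$. For large $m$, the first equation of \eqref{eq:balance} has a solution $g\in(0,1]$ by the intermediate value theorem. Uniformly in $g$, the ratio $s_j/\psi_j$ tends to $1$ for $j<i$ and to $0$ for $j\ge i$. So $c\to1/r_{\ge i}$ and $\cut_0(\{i,\dots,K\})\to0$.
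\end{proof}

\begin{proof}[Third conclusion]
The exponents satisfy $0<\delta_2<\delta_4<\dots<\delta_3<\delta_1<1/2$. We take $\kappa=m^a$ and $g=xm^{-b}$ with $a>0$ and $0<b<1/2$. Then
\[
(s_j:l_j:h_j)=(m^a:xm^{j+\delta_j-b}:m^j).
\]
Put $\vartheta=x/(1+x)$. In both cases below, $L$ and $H$ converge locally uniformly in $x>0$, and $\lim((\psi-1)L-H)$ is an affine function of $\vartheta$ that is negative at $0$ and positive at $1$. Hence \eqref{eq:balance} has solutions for which $\vartheta$ converges to the root of that function in $(0,1)$.

\emph{Pure poles.} For $1\le i\le K$, take $a=i-1/2$ and $b=\delta_i$. In the limit, a group $j<i$ has all its capacity in $s_j$. Group $i$ splits as $(0:\vartheta:1-\vartheta)$. A group $j>i$ has all its capacity in $h_j$ if $i$ is odd, and in $l_j$ if $i$ is even. The affine function is
\[
(\psi\vartheta-1)r_i-r_{>i}\quad(i\text{ odd}),\qquad(\psi\vartheta-1)r_i+(\psi-1)r_{>i}\quad(i\text{ even}).
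\]
It has the required signs by the hypothesis on $r$. Since $\cut_0(\{i,\dots,K\})\to0$, we obtain a pole at $1/r_{\ge i}$.

\emph{Other poles.} Let $i<K$ be odd. Take $b\in(\delta_{i+1},\delta_i)$ different from every $\delta_j$, and put
\[
a=i+\delta_i-b,\qquad J=\{j>i:\delta_j<b\}.
\]
In the limit, a group $j<i$ has all its capacity in $s_j$. Group $i$ splits as $(1-\vartheta:\vartheta:0)$. A group $j>i$ has all its capacity in $h_j$ if $j\in J$, and in $l_j$ otherwise. The affine function is
\[
(\psi-1)(\vartheta r_i+r_{>i}-r_J)-r_J .
\]
Since $i+1\in J$, its value at $0$ is at most $(\psi-1)r_{>i+1}-r_{i+1}<0$. Its value at $1$ is at least $(\psi-1)r_i-r_{>i}>0$. Since $\cut_1(J)\to0$, we obtain a pole at
\[
c=\frac{1-1/\psi}{r_J}=\frac1{r_{>i}+\vartheta r_i}\in\Big(\frac1{r_{\ge i}},\frac1{r_{>i}}\Big).
\]
All of $\delta_{i+2},\dots,\delta_K$ lie in $(\delta_{i+1},\delta_i)$. So the choices of $b$ give $K-i$ strictly nested sets $J$, and $K-i$ distinct poles in this interval. The intervals are disjoint and contain none of the points $1/r_{\ge j}$. We have thus found
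\[
K+\sum_{i<K,\ i\text{ odd}}(K-i)=K+\lfloor K^2/4\rfloor
\]
poles, all at $c\ge1$. By the second conclusion there are no others.

\emph{The initial descent.} Fix $c<1/\psi$. Then $g\ge1-c\psi$ and $\bar\lambda/\kappa\ge\psi(1-c)$. As $m\to\infty$, it follows that $s_j,h_j\to0$, so $g\to1-c\psi$ and $\bar\lambda/\kappa\to\psi(1-c)$. Also $gq^2\le\cC\le\sum_js_j\to0$. Therefore
\[
\cR^{(m)}(c)+\tau^2\to\frac{\tau^2+F_\star^2+F_1^2(1-c\psi)}{1-c}.
\]
This limit is strictly decreasing in $c$ when $\tau^2+F_\star^2<(\psi-1)F_1^2$. Adding one descent after each peak gives $1+K+\lfloor K^2/4\rfloor=\lfloor(K+2)^2/4\rfloor$ descents.
\end{proof}

\end{document}
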